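\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}

\title[Power values of polynomials with simple integer roots]
{Almost all polynomials with simple integer roots in an interval have no power values at rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s conjectured that the product of many consecutive terms of a primitive arithmetic progression is never a perfect power. Xu has recently proved this, allowing $O(k/\log k)$ of the $k$ terms to be omitted. We show that any fixed proportion of the terms, however close to $1$, may be omitted at random. With high probability the set of remaining positions works for all progressions and all exponents simultaneously. Hence for almost all $S\subseteq\{0,\dots,k-1\}$ none of the curves $y^\ell=\prod_{i\in S}(x+i)$, $\ell\geq 2$, has an affine rational point with $y\neq 0$. For exponents up to a fixed power of $k$, squares included, we also treat the omission of $ck$ arbitrary terms, where $c>0$ is an absolute constant.
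\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive integer, $I=\{0,1,\dots,k-1\}$ and $S\subseteq I$. Put
$$
f_S(x)=\prod_{i\in S}(x+i).
$$
Hajdu and Tijdeman \cite{ht} studied when an equation $f(x)=g(y)$, where $f$ has simple rational roots, has infinitely many solutions with a bounded denominator. In the oldest case, $f=f_S$ and $g(y)=by^\ell$, one expects much more than finiteness: there should be no nontrivial solutions at all, whatever the denominator and the exponent. Substituting $x=n/d$ leads to
\begin{equation}
\label{main}
\prod_{i\in S}(n+id)=by^\ell .
\end{equation}
By a solution of \eqref{main} we mean integers $n,d,b,y,\ell$ with $d\geq 1$, $\gcd(n,d)=1$, $by\neq 0$ and $\ell\geq 2$. We write $P(b)$ for the greatest prime factor of $b$, with $P(\pm1)=1$, and
$$
N_i=n+id,\qquad M=\max_{i\in I}|N_i| .
$$

So far \eqref{main} has been solved for large $k$ only when $S$ contains all but $O(k/\log k)$ elements of $I$. Our main result solves it for almost all $S$ of any given density.

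\begin{theorem}
\label{random}
Let $0<\rho<1$ and $0<\theta<1/2$. Put each element of $I$ into $S$ independently with probability $\rho$. There is a $c_1=c_1(\rho)>0$ such that for $k\geq k_1(\rho,\theta)$, with probability at least $1-\exp(-k^{c_1})$, equation \eqref{main} has no solution with $P(b)\leq\theta k$.
\end{theorem}

We stress that $S$ is chosen first, and $n,d,b,y,\ell$ may depend on it.

\begin{corollary}
\label{curves}
For all but $o(2^k)$ of the sets $S\subseteq I$, the equation $f_S(x)=y^\ell$ has no solution with $x,y\in\Q$, $y\neq 0$ and $\ell\geq 2$.
\end{corollary}

If the exponent is not too large, then a positive proportion of the terms may be omitted in an arbitrary way.

\begin{theorem}
\label{dense}
There are absolute constants $c_2,\gamma>0$ such that the following holds for large $k$. If $|S|\geq(1-c_2)k$, then every solution of \eqref{main} with $P(b)\leq k$ and $\ell\leq k^\gamma$ satisfies $M<k^{3/2}$, and no $N_i$ with $i\in S$ has a prime factor greater than $k$.
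\end{theorem}

This yields a version of Sylvester's theorem modulo $\ell$-th powers.

\begin{corollary}
\label{sylv}
Let $k$ be large, $\gcd(n,d)=1$, $d\geq1$, $M\geq k^{3/2}$ and $2\leq\ell\leq k^\gamma$. Then more than $c_2k$ primes divide $N_0N_1\cdots N_{k-1}$ to an exponent not divisible by $\ell$. The greatest of them is $\gg k\log k$.
\end{corollary}

Both theorems follow from a deterministic statement. We call $S$ {\it $(\delta,\eta)$-balanced} if $|S|\geq\delta k$ and, for every $q\leq k^{1-\eta}$, each residue class modulo $q$ contains at most $(1+\eta)|S|/q$ elements of $S$. We call $S$ {\it $\delta$-rich} if, for any three increasing arithmetic progressions in $I$ of the same length $L\geq k^{1/3}$, there are at least $\delta L$ values of $\nu$ such that the $\nu$-th terms of all three belong to $S$.

\begin{theorem}
\label{det}
There is an absolute constant $\gamma>0$, and for every $0<\delta\leq1$ there are $0<\eta<1/4$ and $k_0$, with the following property. Let $k\geq k_0$, let $S$ be $(\delta,\eta)$-balanced, and let \eqref{main} hold with $P(b)\leq k$. Suppose that
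\begin{itemize}
\item[1)] $\ell\leq k^\gamma$, or
\item[2)] $S$ is $\delta$-rich.
\end{itemize}
Then $M<k^{3/2}$.
\end{theorem}

Case 1) is proved in Section \ref{secsix} and case 2) in Section \ref{secthree}. The next examples show the limits of Theorem \ref{random}.

\vskip.2cm
\noindent
{\bf Example 1.1.} Exceptional sets exist in every density. Let $k$ be even, let $4$ divide $|S|$, and let $S$ be invariant under $i\mapsto k-1-i$. For $n=1-k$, $d=2$ the terms come in opposite pairs, and their product is a square.

\vskip.2cm
\noindent
{\bf Example 1.2.} The constant $1/2$ cannot be increased. With probability tending to $1$ there is an $i_0\notin S$ with $|i_0-k/2|\leq\sqrt k$. Then $n=-i_0$, $d=y=1$ gives a solution with $P(b)\leq k/2+\sqrt k$.

\vskip.2cm

Section \ref{ho} describes earlier work and what we take from it. Section \ref{sectools} lists the results which we quote. In Section \ref{seccurve} we bound the number of rational points on certain curves by a power of $\ell$ and of their coefficients. This settles the small exponents in Section \ref{secsix}. For large exponents we show in Section \ref{secfrey} that $n/d$ is congruent to a rational number of small height modulo most primes up to $k$, and in Section \ref{secthree} we deduce a contradiction. Section \ref{secrandom} contains the remaining proofs, and Section \ref{secend} two open problems.

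\section{Historical overview}
\label{ho}

A broader survey of the older literature is in \cite[Section 2]{ht}.

\subsection{No term is missing.}
Let $S=I$, $b=1$ and $n>0$. Erd\H{o}s and Selfridge \cite{es} proved that \eqref{main} has no solution with $d=1$, $k\geq2$. Erd\H{o}s conjectured the same for all $d$ once $k$ is large. This is known for $4\leq k\leq 34$ by Gy\H{o}ry, Hajdu and Pint\'er \cite{ghp}, and for squares with $4\leq k\leq109$ by Hirata-Kohno, Laishram, Shorey and Tijdeman \cite{hlst}. For large $k$, Bennett and Siksek \cite{bs20} excluded prime exponents above $\exp(10^k)$. In 2026 Pratt \cite{pr} dealt with $\ell\leq(\log\log k)^{1/5}$, and Xu \cite{xu} proved the conjecture.

\subsection{Some terms are missing.}
The problem with missing terms goes back to Erd\H{o}s \cite{e55}, who considered $d=1$. For $d=1$ and $\ell\geq3$ a positive proportion may be omitted, see Shorey \cite{sh}. For $d=1$ and $\ell=2$ the best result known to us, due to Balasubramanian and Shorey \cite{bs93}, allows about $k\log\log k/\log k$ omissions. So Theorem \ref{dense} appears to be new even for squares from consecutive integers.

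For general $d$, Hajdu, Papp and Tijdeman \cite{hpt} obtained finiteness results with $O(k^{2/3})$ omissions, for fixed $k$ and $d$. Pratt \cite{pr} allows $0.2k/\log k$ omissions in his range of $\ell$. Xu \cite{xu} allows $Ak/\log k$ omissions for any fixed $A$ and all $\ell$. Both conclude that the remaining terms have no prime factor greater than $k$. Their theorems concern $2^{o(k)}$ of the $2^k$ sets $S$.

\subsection{Rational points on most curves of a family.}
Poonen and Stoll \cite{ps} proved that most monic hyperelliptic curves of large odd degree have no rational point other than the one at infinity. Corollary \ref{curves} is a statement of this type. Their theorem does not apply to split polynomials, which have density zero in their family.

\subsection{The origin of the method.}
We follow the plan of Xu \cite{xu}, which builds on Pratt \cite{pr}. From these papers come the grouping of terms with a large common factor and the curve \eqref{curve}. From \cite{xu} come the estimate \eqref{tail}, the use of Frey curves and a determinant to find a line, and the final appeal to three indices in harmonic position.

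In \cite{xu} a positive proportion of the terms have $k$-smooth part within a bounded factor of $k$. Only boundedly many curves occur, and one can separate bounded exponents from large ones. For our sets $S$ the smooth parts are controlled only up to a small power of $k$, and the modular argument then needs $\ell$ to exceed a power of $k$. We cover all smaller exponents by Lemma \ref{points}, which combines a descent with the theorem of Yu, Yuan and Zhou \cite{yyz}. Further, $d$ may now be divisible by all primes up to a power of $k$, and the number of exceptional primes is unbounded. This requires the different construction in Section \ref{secthree}. No result of \cite{pr} or \cite{xu} is assumed.

\section{Results from the literature}
\label{sectools}

\begin{lemma}[Darmon, Merel \cite{dm}]
\label{DM}
If $\ell$ is an odd prime, then no three distinct non-zero rational $\ell$-th powers are in arithmetic progression.
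\end{lemma}

We need only weak forms of the next two theorems.

\begin{lemma}[Kelley, Meka \cite{km}; Bombieri, Granville, Pintz \cite{bgp}]
\label{KM}
Consider a non-constant arithmetic progression of $L$ integers. A subset without three distinct elements in arithmetic progression has $O(L/\log^3(2L))$ elements. The same bound holds for the number of squares in the progression. The implied constants are absolute.
\end{lemma}

\begin{lemma}[Yu, Yuan, Zhou \cite{yyz}]
\label{YYZ}
A smooth projective geometrically connected curve over $\Q$ of genus $g\geq2$, whose Jacobian has rank $r$ over $\Q$, has at most $10^{13}g^8(1+3g^{-1}\log g)^r$ rational points.
\end{lemma}

\begin{lemma}[modularity \cite{bcdt}, Mazur \cite{maz}, Ribet \cite{rib}]
\label{Ribet}
Let $E/\Q$ be an elliptic curve of conductor $N$ and minimal discriminant $\Delta$, and let $\ell>163$ be prime. Let $N'$ be obtained from $N$ by removing the primes $p$ with $p\,\|\,N$ and $\ell\mid v_p(\Delta)$. Then there are a newform $\sum c_nq^n$ of weight $2$ on $\Gamma_0(N')$ and a prime $\mathfrak l\mid\ell$ of its coefficient field such that $a_p(E)\equiv c_p\pmod{\mathfrak l}$ for all primes $p\nmid\ell N$.
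\end{lemma}

\begin{lemma}[Lenstra \cite{len}, Proposition 1.9]
\label{Len}
For a prime $p\geq5$, the number of isomorphism classes of elliptic curves over $\F_p$ with a given trace is $O(\sqrt p\,\log^2p)$.
\end{lemma}

\begin{lemma}[Castryck, Cluckers, Dittmann, Nguyen \cite{ccdn}, Theorem 3]
\label{CCDN}
An irreducible polynomial in $\Q[X,Y]$ of degree $e$ has $O(e^3k^{1/e}(e+\log k))$ integer zeros in $[-k,k]^2$, with an absolute implied constant.
\end{lemma}

\section{Rational points on a cyclic cover of the line}
\label{seccurve}

\begin{lemma}
\label{points}
There is an absolute constant $\kappa\geq1$ with the following property. Let $\ell$ be a prime, $s_1,\dots,s_6$ distinct integers and $\beta\in\Q^*$. Let $R$ be a positive integer divisible by the numerator and denominator of $\beta$ and by all $s_j-s_{j'}$ with $j\neq j'$. Then
\begin{equation}
\label{curve}
\frac{(u+s_1)(u+s_2)(u+s_3)}{(u+s_4)(u+s_5)(u+s_6)}=\beta v^\ell
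\end{equation}
has at most $(\ell R)^\kappa$ solutions $u\in\Q$, $v\in\Q^*$.
\end{lemma}

\begin{proof}
The smooth projective model of \eqref{curve} is a cover of the $u$-line of degree $\ell$. It is totally ramified at the rational points $P_1,\dots,P_6$ above $-s_1,\dots,-s_6$ and unramified elsewhere. So its genus is $g=2\ell-2$, and $\ell\leq g\leq\ell^2$. It has good reduction at the primes not dividing $\ell R$. Let $J$ be its Jacobian and $r$ the rank of $J(\Q)$. We bound $r$ by the usual descent for cyclic covers (cf.\ \cite{psc}).

Let $\zeta$ be a primitive $\ell$-th root of unity, $K=\Q(\zeta)$ and $\pi=1-\zeta$. The map $v\mapsto\zeta v$ defines an action of $\Z[\zeta]$ on $J$, and $\pi$ has degree $\ell^{2g/(\ell-1)}=\ell^4$. The classes of the divisors $P_j-P_{j'}$ lie in $J[\pi]$. A function with divisor $\sum e_jP_j$ is an eigenfunction of $\zeta$, hence a power of $v$ times a function of $u$. So $(e_j)$ is then a multiple of $(1,1,1,-1,-1,-1)$ modulo $\ell$. Therefore these classes generate a group of order at least $\ell^4$, and $J[\pi]\cong(\Z/\ell\Z)^4$ with trivial Galois action.

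Let $\Sigma$ consist of the infinite places of $K$ and those dividing $\ell R$. Then $J(K)/\pi J(K)$ embeds into the group of homomorphisms ${\rm Gal}(\overline K/K)\to J[\pi]$ unramified outside $\Sigma$. By Kummer theory,
$$
\dim_{\F_\ell}J(K)/\pi J(K)\leq4\bigl(|\Sigma|+\dim_{\F_\ell}{\rm Cl}(K)[\ell]\bigr).
$$
The left side is at least the dimension of the $K$-vector space $J(K)\otimes\Q$. The group ${\rm Gal}(K/\Q)$ acts semilinearly on this space, with invariants $J(\Q)\otimes\Q$. By Galois descent the dimension equals $r$.

Let $p\neq\ell$ be a prime of order $e$ modulo $\ell$. Then $p^e>\ell$, so there are $(\ell-1)/e\leq\ell\log p/\log\ell$ places above $p$. Hence $|\Sigma|\leq\ell+\ell\log R/\log\ell$. By Minkowski's bound every ideal class of $K$ contains an integral ideal of norm at most $\ell^{\ell/2}$. So the class number is at most $\zeta_K(2)\ell^\ell\leq(2\ell)^\ell$, and $\dim{\rm Cl}(K)[\ell]\leq2\ell$. It follows that
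$$
r/g\leq12+4\log R/\log\ell .
$$
By Lemma \ref{YYZ} the number of rational points is at most
$$
10^{13}g^{8+3r/g}\leq10^{13}\ell^{88}R^{24}.
$$
Distinct solutions of \eqref{curve} give distinct rational points, and the lemma follows.
\end{proof}

\section{Sextuples of terms with a large common factor}
\label{secsix}

Given $0<\delta\leq 1$, put
\begin{equation}
\label{const}
\gamma=\frac1{2\kappa},\qquad \eps=\frac{\gamma}{10^{6}},\qquad \alpha=\frac\eps2\,e^{-10/\delta},\qquad \eta=\frac{\delta\alpha}{20}.
\end{equation}
In Sections \ref{secsix}--\ref{secthree} we assume that $S$ is $(\delta,\eta)$-balanced and that \eqref{main} holds with
$$
P(b)\leq k,\qquad M\geq k^{3/2}.
$$
Replacing $\ell$ by a prime divisor, we assume that $\ell$ is prime. Throughout, $k$ is large in terms of $\delta$, and implied constants depend at most on $\delta$.

All $N_i$ are coprime to $d$. Hence the indices $i$ for which a given integer divides $N_i$ lie in one class modulo that integer. In particular a prime greater than $k$ divides at most one term. So for $i\in S$ we can write
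$$
N_i=\pm a_ix_i^\ell,
$$
where $a_i,x_i$ are positive integers, $P(a_i)\leq k$, and all prime factors of $x_i$ exceed $k$. The $x_i$ are pairwise coprime. Put
$$
\Omega=\sum_{p\mid d,\ p\leq\sqrt k}\frac{\log p}p .
$$

\begin{lemma}
\label{smooth}
We have $\Omega\leq(\alpha/10)\log k$. Further, $k^{1-\alpha}\leq a_i\leq k^{1+\alpha}$ for all but at most $\delta k/10+o(k)$ indices $i\in S$.
\end{lemma}

\begin{proof}
Fix $a\leq k$. For the $i\in S$ with $a_i=a$, the numbers $N_i/a=\pm x_i^\ell$ lie in a progression of $\lceil k/a\rceil$ integers with difference $d$. By Lemmas \ref{DM} and \ref{KM} there are $O((k/a)/\log^3(2k/a))$ of them. (For $\ell=2$ we apply Lemma \ref{KM} to the progression and to its negative.) Hence
\begin{equation}
\label{tail}
\sum_{i\in S,\ a_i\leq k}\log\frac k{a_i}\ll\sum_{a\leq k}\frac{k}{a\log^2(2k/a)}\ll k .
\end{equation}

Following Erd\H{o}s, for each prime $p\leq k$ we delete from $S$ one index at which $v_p(N_i)$ is maximal. Let $S_0$ be the remaining set, so that $|S|-|S_0|\ll k/\log k$. A power $q$ of $p$ divides at most $(k-1)/q$ of the $a_i$ with $i\in S_0$. It divides at most $(1+\eta)|S|/q$ of them if $q\leq k^{1-\eta}$, and none if $q\geq k$ or $p\mid d$. By Mertens' estimate,
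$$
\sum_{i\in S_0}\log a_i\leq(1+\eta)|S|\bigl((1-\eta)\log k-\Omega\bigr)+\eta k\log k+O(k).
$$
We subtract $|S_0|\log k=|S|\log k+O(k)$ and use \eqref{tail}. This gives
$$
\sum_{i\in S_0}\Bigl|\log\frac{a_i}k\Bigr|+\delta k\,\Omega\leq2\eta k\log k=\frac{\delta\alpha}{10}\,k\log k,
$$
which implies both statements.
\end{proof}

\begin{lemma}
\label{six}
There are integers $0=s_1<s_2<\dots<s_6\leq k^{2\eps}$, non-zero integers $\beta_1,\dots,\beta_6$ with $|\beta_j|\leq k^\eps$, and a set $\mathcal P$ of at least $k^{1-17\eps}$ pairs of integers $(m,i)$ with the following properties. For $(m,i)\in\mathcal P$ we have $k^{1-2\eps}\leq m\leq k$, $i+s_jm\in S$, and
\begin{equation}
\label{type}
\frac{N_i}m+s_jd=\beta_j\,x_{i+s_jm}^\ell\qquad(1\leq j\leq6).
\end{equation}
The integers $N_i/m$ with $(m,i)\in\mathcal P$ are distinct.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of primes in $(k^{2\alpha},k^\eps]$ not dividing $d$, and put $\sigma=\sum_{p\in\mathcal R}1/p$. Then $\sigma=O(1)$, and by Lemma \ref{smooth}
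$$
\sigma\geq\log\frac{\eps}{2\alpha}-\frac{\Omega}{2\alpha\log k}-o(1)\geq\frac9\delta .
$$
Let $w(i)$ be the number of primes in $\mathcal R$ dividing $N_i$. Expanding the square, we find
$$
\sum_{i\in I}(w(i)-\sigma)^2\leq\sigma k+O(k^{2\eps}).
$$
So $w(i)=0$ for at most $\delta k/9+o(k)$ indices.

If $|N_i|\leq k^{1+\alpha}$ for some $i$, then $M\geq k^{3/2}$ gives $d\geq\sqrt k/2$. Hence there are only $o(k)$ such $i$. By Lemma \ref{smooth}, at least $\delta k/2$ indices $i\in S$ satisfy
$$
w(i)>0,\qquad k^{1-\alpha}\leq a_i\leq k^{1+\alpha}<|N_i| .
$$
For each of them $x_i>1$, and we can write $a_i=m_ip_i$ with $p_i\in\mathcal R$ and $k^{1-2\eps}\leq m_i\leq k^{1-\alpha}$.

We split the indices with a common value $m_i=m$ into sextuples, losing at most five indices for each $m$. This gives at least $\delta k/13$ disjoint sextuples. The members of a sextuple are congruent modulo $m$. So they have the form $i+s_jm$ with $0=s_1<\dots<s_6\leq k^{2\eps}$, and \eqref{type} holds with $\beta_j=\pm p_{i+s_jm}$. There are at most $64k^{16\eps}$ choices for the $s_j$ and $\beta_j$, and we keep the most frequent one. The numbers $N_i/m=\beta_1x_i^\ell$ are distinct, since the $x_i$ are coprime and greater than $1$.
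\end{proof}

From now on we put
$$
R=\prod_j|\beta_j|\prod_{j<j'}(s_{j'}-s_j)\leq k^{36\eps}.
$$

\begin{proof}[Proof of Theorem \ref{det} in case 1)]
By \eqref{type}, each pair in $\mathcal P$ gives a solution of \eqref{curve} with $\beta=\beta_1\beta_2\beta_3/(\beta_4\beta_5\beta_6)$ and $u=N_i/(md)$. These solutions are distinct. If $\ell\leq k^\gamma$, then Lemma \ref{points} yields
$$
k^{1-17\eps}\leq(\ell R)^\kappa\leq k^{1/2+36\eps\kappa},
$$
which contradicts \eqref{const}.
\end{proof}

\section{Large exponents: an auxiliary progression}
\label{secfrey}

In this section and the next we assume that $\ell>k^\gamma$. Then $\ell>\max(163,6R)$.

\begin{lemma}
\label{slopes}
There are an absolute integer constant $p_0\geq3$ and a set $\mathcal P'\subseteq\mathcal P$ with $|\mathcal P'|\geq k^{1-90\eps}$ such that the following holds. For each prime $p$ with $p_0<p\leq k$ and $p\nmid\ell dR$, the numbers $N_i/(md)$ with $(m,i)\in\mathcal P'$ occupy at most $p^{1-\gamma/2}$ residue classes modulo $p$.
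\end{lemma}

\begin{proof}
For $(m,i)\in\mathcal P$ put $U_j=N_i/m+s_jd$. Then $(s_3-s_2)U_1+s_2U_3=s_3U_2$. Consider the curve
$$
E:\quad Y^2=X\bigl(X-(s_3-s_2)U_1\bigr)\bigl(X+s_2U_3\bigr),
$$
of discriminant $\Delta=16\bigl(s_2s_3(s_3-s_2)U_1U_2U_3\bigr)^2$. A prime $p\nmid6R$ dividing $\Delta$ divides exactly one of $U_1,U_2,U_3$, since these are coprime to $d$. So the model is minimal at $p$ with multiplicative reduction. By \eqref{type} we have $p>k$ and $\ell\mid v_p(\Delta)$. Hence the level in Lemma \ref{Ribet} divides $N^*=2^83^5R^2$.

Up to conjugation, the number of pairs consisting of a newform of such a level and a prime above $\ell$ is at most $\dim S_2(\Gamma_0(N^*))$. This is $O(N^*\log N^*)$, so at most $k^{73\eps}$. Let $\mathcal P'$ correspond to the most frequent pair. For $p$ as in the statement, the curves $E$ attached to $\mathcal P'$ have good reduction at $p$, and their traces are congruent modulo $\ell$.

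By Hasse's bound at most $1+4\sqrt p/\ell$ traces occur. Since $\ell>p^\gamma$ and $\gamma\leq1/2$, Lemma \ref{Len} shows that $O(p^{1-\gamma}\log^2p)$ values of $j(E)$ occur modulo $p$. Put $\lambda=U_1/d$. Then $E$ is a twist of the Legendre curve with parameter
$$
-\frac{s_2(\lambda+s_3)}{(s_3-s_2)\lambda}.
$$
This is an injective function of $\lambda$ modulo $p$. So each value of $j(E)$ comes from at most six classes of $\lambda$.
\end{proof}

Let $\Lambda_p$ be a set of integer representatives of the classes in Lemma \ref{slopes}. Thus for every $(m,i)\in\mathcal P'$,
\begin{equation}
\label{cong}
n+id\equiv\lambda md\pmod p\quad\text{for some }\lambda\in\Lambda_p .
\end{equation}

\begin{lemma}
\label{line}
Some line contains at least $k^{1-93\eps}$ points of $\mathcal P'$.
\end{lemma}

\begin{proof}
Put $h=\lfloor k^{3\eps}\rfloor$ and $T=(h+1)(h+2)/2$. Evaluate the $T$ monomials $X^\mu Y^\nu$ with $\mu+\nu\leq h$ at any $T$ points of $\mathcal P'$, and suppose that the resulting determinant $\mathcal D$ is not zero. Then
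$$
\log|\mathcal D|\leq\log(T!\,k^{hT})\leq2hT\log k .
$$

Let $p\in(k^\eps,k^{2\eps}]$ be a prime not dividing $dR$. Choose an integer $\tau\equiv n/d\pmod p$, and put
$$
F(X,Y)=\prod_{\lambda\in\Lambda_p}(Y+\tau-\lambda X).
$$
By \eqref{cong}, $p$ divides the values of $F$ on $\mathcal P'$. We replace $X^\mu Y^\nu$ by $X^\mu Y^{\nu-e|\Lambda_p|}F^e$, where $e=\lfloor\nu/|\Lambda_p|\rfloor$. This adds only monomials of total degree at most $h$ and of lower degree in $Y$, so it does not change $\mathcal D$. The mean value of $\nu$ is $h/3$. Hence
$$
v_p(\mathcal D)\geq T\Bigl(\frac h{3|\Lambda_p|}-1\Bigr)\geq\frac{hT}{4|\Lambda_p|}\geq\frac{hT}{4p}\,k^{\eps\gamma/2}.
$$
By Lemma \ref{smooth}, the sum of $(\log p)/p$ over these primes is at least $(\eps/2)\log k$. So $\log|\mathcal D|\geq(\eps/8)k^{\eps\gamma/2}hT\log k$, a contradiction.

Thus all these determinants vanish, and a non-zero polynomial in $\Q[X,Y]$ of degree at most $h$ vanishes on $\mathcal P'$. One of its irreducible factors has at least $k^{1-93\eps}$ zeros in $\mathcal P'$. By Lemma \ref{CCDN} a non-linear factor has only $O(k^{1/2+12\eps})$ such zeros.
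\end{proof}

The next lemma compares our progression with a progression $(t_i)$ of small integers.

\begin{lemma}
\label{mimic}
There are integers $c,D,Q$ with $1\leq D,Q\leq k^{0.001}$ such that, putting
$$
t_i=Di-c,\qquad C=Dn+cd,
$$
we have $|t_i|\leq k^{1.001}$ for $i\in I$, $C\neq0$, and every prime $p\leq k$ divides $\ell dQC$. Moreover,
\begin{equation}
\label{ident}
DN_i=C+dt_i .
\end{equation}
\end{lemma}

\begin{proof}
Write the line of Lemma \ref{line} as $Di-em=c$, with coprime integers $D\geq0$ and $e$. Each $m$ occurs in at most $k^{2\eps}+1$ pairs of $\mathcal P$, so $D\neq0$. Consecutive integer points of the line differ by $(D,e)$. Hence $D,|e|\leq2k^{93\eps}$. If $(m',i')\in\mathcal P'$ is on the line, then $t_i=D(i-i')+em'$. This gives the bounds for $D$ and $t_i$. Identity \eqref{ident} is immediate. If $C=0$, then $d\mid D$ and $|N_i|\leq|t_i|$, contrary to $M\geq k^{3/2}$.

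Let $Q_0$ be the product of the primes $p\in(p_0,k]$ not dividing $\ell dRC$. For such $p$ and a point $(m,i)\in\mathcal P'$ on the line, \eqref{cong} and \eqref{ident} give
$$
(D\lambda-e)dm\equiv C\not\equiv0\pmod p\quad\text{for some }\lambda\in\Lambda_p .
$$
So $m$ lies in one of at most $p^{1-\gamma/2}$ classes modulo $p$.

Suppose that $Q_0>k^{1/5000}$. Then $Q_0$ has a divisor $Q_1$ with $k^{1/5000}<Q_1\leq k$: we take one prime factor in this range if there is one, and otherwise a minimal product exceeding $k^{1/5000}$. By the Chinese remainder theorem, the number of possible $m\leq k$ is at most
$$
2kQ_1^{-\gamma/2}<2k^{1-100\eps}.
$$
But the points on the line have distinct $m$, so this contradicts Lemma \ref{line}. Hence $Q_0\leq k^{1/5000}$, and we can take $Q=p_0!\,RQ_0$.
\end{proof}

\section{Three powers in arithmetic progression}
\label{secthree}

By \eqref{ident} we have $DN_i/t_i=d+C/t_i$. We shall find three indices in $S$ for which the numbers $1/t_i$ are in arithmetic progression, while the numbers $N_i/t_i$ differ only by factors which are $\ell$-th powers. Put
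$$
Z=\lceil7/\delta\rceil,\qquad V=Z!\,DQ,\qquad W=DV,
$$
so that $V\ll k^{0.002}$ and $W\ll k^{0.003}$.

\begin{lemma}
\label{primes}
There are primes $A_0<A_1<A_2$ in $(k^{1/40},k^{1/20}]$ which are in arithmetic progression, are congruent modulo $W$, do not divide $\ell d$, and satisfy $A_2/A_0\leq1+k^{-0.01}$.
\end{lemma}

\begin{proof}
Call a prime in $(k^{1/40},k^{1/20}]$ admissible if it does not divide $\ell d$. By Lemma \ref{smooth} the sum of $(\log p)/p$ over the admissible primes is $\gg\log k$. So some interval $(X,2X]$ with $X\geq k^{1/40}$ contains $\gg X/\log k$ of them. We partition the integers in this interval into progressions with difference $W$ and between $Y$ and $2Y$ terms, where $Y=\lfloor k^{0.01}\rfloor$. In one of these the admissible primes have density $\gg1/\log k$. By Lemma \ref{KM} three of them are in arithmetic progression. Finally, $2WY/X\ll k^{-0.012}$.
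\end{proof}

\begin{proof}[Proof of Theorem \ref{det} in case 2)]
By case 1) we may assume that the prime $\ell$ exceeds $k^\gamma$. Put $B_j=A_0A_1A_2/A_j$ for $j=0,1,2$. These numbers lie in $(k^{1/20},k^{1/10}]$, are congruent modulo $W$, and are coprime to $\ell dW$. Their reciprocals form a non-constant arithmetic progression.

\vskip.2cm
\noindent
{\bf An auxiliary prime.} Let $\mathcal E$ be the set of $i\in I$ such that $t_i\neq0$, and $p^2\mid N_i$ or $p^2\mid t_i$ for some prime $p\in(k^{1/3},k^{1/2}]$. Each $p$ accounts for at most two classes modulo $p^2$, so $|\mathcal E|\ll k^{2/3}$. A non-zero $t_i$ has at most two prime factors greater than $k^{1/2}$. Hence we can fix a prime $q\in(k^{1/2},2k^{1/2}]$, $q\neq\ell$, such that
\begin{equation}
\label{few}
|\{i\in\mathcal E:\ q\mid t_i\}|\ll k^{1/6}\log k .
\end{equation}

\vskip.2cm
\noindent
{\bf A family of triples.} As $\gcd(n,d)=1$, there is an integer $r$ with $\gcd(n+rd,V)=1$. Consider the integers $i_0\in[k/3,2k/3]$ with
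$$
i_0\equiv r\pmod V,\qquad qB_0\mid t_{i_0}.
$$
Since $qB_0$ is coprime to $DV$, they form a progression with difference $qB_0V$. Its length is $L\geq k^{0.39}$. For each such $i_0$ write $t_{i_0}=qB_0z$, so that $|z|\leq k^{1/2}$. Put
$$
i_j=i_0+qz(B_j-B_0)/D\qquad(j=1,2).
$$
Since $W\mid B_j-B_0$, the $i_j$ are integers congruent to $r$ modulo $V$. Thus
\begin{equation}
\label{triple}
t_{i_j}=qB_jz,\qquad\gcd(N_{i_j},dV)=1\qquad(j=0,1,2).
\end{equation}
Further, $|i_j-i_0|\leq|t_{i_0}|(1-A_0/A_j)\leq k^{0.991}$, so $i_j\in I$. As $i_0$ increases, $i_j$ runs through an increasing progression of length $L$ with difference $qB_jV$. Since $S$ is $\delta$-rich, at least $\delta L$ of the triples $(i_0,i_1,i_2)$ lie in $S$.

\vskip.2cm
\noindent
{\bf Removing bad triples.} At most one triple has $z=0$, and we discard it. Call $i_j$ bad if $v_p(N_{i_j})\neq v_p(t_{i_j})$ for some prime $p\leq k$ with $p\nmid dV$. We count the bad values of $i_j$ for fixed $j$.

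If $p=\ell$, then $\ell\mid N_{i_j}t_{i_j}$, and $i_j$ lies in one of two classes modulo $\ell$. Since $\ell\nmid qB_jV$, this happens at most $2L/\ell+2$ times.

If $p\neq\ell$, then $p\mid C$ by Lemma \ref{mimic}. By \eqref{ident}, $p$ divides $N_{i_j}$ if and only if it divides $t_{i_j}$. So $p$ divides both, and $p^2$ divides one of them. Hence $p\mid qB_jz$, and $i_j$ lies in one of two classes modulo $p^2$. There are three possibilities.
\begin{itemize}
\item[a)] $p\mid qB_j$. Each of these three primes divides the difference $qB_jV$ exactly once, and gives at most $2L/p+2$ values.
\item[b)] $p\nmid qB_j$ and $p\leq k^{1/3}$. Each such prime gives at most $2L/p^2+2$ values. As $p>Z$, the total is at most $2L/Z+2k^{1/3}$.
\item[c)] $p\nmid qB_j$ and $p>k^{1/3}$. Then $p\leq|z|\leq k^{1/2}$, so $i_j$ is counted in \eqref{few}.
\end{itemize}
Altogether at most $6L/Z+o(L)$ triples are discarded or have a bad member. This is less than $\delta L$. So there is a triple in $S$ with $z\neq0$ and without a bad member.

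\vskip.2cm
\noindent
{\bf The contradiction.} For this triple consider the non-zero rationals
$$
\xi_j=\frac{DN_{i_j}}{t_{i_j}}=d+\frac{C}{qz}\cdot\frac1{B_j}\qquad(j=0,1,2).
$$
They are in arithmetic progression, and they are distinct since $C\neq0$. If $p\mid dV$, then $v_p(\xi_j)=v_p(D)-v_p(qz)$ by \eqref{triple}. If $p\leq k$ and $p\nmid dV$, then $v_p(\xi_j)=0$. If $p>k$, then $p\nmid Dt_{i_j}$, and $\ell\mid v_p(\xi_j)$ because $i_j\in S$. Thus every valuation of $\xi_j/\xi_0$ is divisible by $\ell$. As $\ell$ is odd, $1$, $\xi_1/\xi_0$ and $\xi_2/\xi_0$ are $\ell$-th powers. This contradicts Lemma \ref{DM}.
\end{proof}

\section{Random sets and dense sets}
\label{secrandom}

\begin{proof}[Proof of Theorem \ref{random}]
We may assume that $\theta\geq1/3$. Put $\delta=\rho^3/2$, and take $\eta$ from Theorem \ref{det}. Below, $c'$ denotes positive constants depending only on $\rho$ and $\theta$.

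By Hoeffding's inequality, outside an event of probability at most $k^2\exp(-c'k^\eta)$ we have $|S|\geq(1-\eta/3)\rho k$, and every class to a modulus $q\leq k^{1-\eta}$ contains at most $(1+\eta/3)\rho k/q$ elements of $S$. Then $S$ is $(\delta,\eta)$-balanced.

Take three increasing progressions in $I$ of length $L\geq k^{1/3}$. The number of positions at which all three terms lie in $S$ has expectation at least $\rho^3L=2\delta L$. It depends on at most $3L$ independent choices, and each of these changes it by at most $3$. By the bounded differences inequality it is less than $\delta L$ with probability at most $\exp(-2\delta^2L/27)$. There are at most $k^7$ such triples of progressions. So $S$ is $\delta$-rich outside an event of probability at most $k^7\exp(-c'k^{1/3})$.

By Theorem \ref{det} it remains to exclude the $O(k^2)$ pairs $(n,d)$ with $M<k^{3/2}$. Fix such a pair. Then $d\leq4\sqrt k$. For a prime $p\in(\theta k,k/2]$ put
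$$
I_p=\{i\in I:\ p\mid N_i,\ N_i\neq0\}.
$$
The prime $p$ divides two or three of the $k$ terms, and at most one term is zero. So $1\leq|I_p|\leq3$. Since $M<k^2/9$, the sets $I_p$ are disjoint, and $v_p(N_i)=1$ for $i\in I_p$. The events $|S\cap I_p|=1$ are therefore independent, and each has probability at least $\rho(1-\rho)^2$. By the prime number theorem one of them occurs, outside an event of probability at most $\exp(-c'k/\log k)$. In that case the left side of \eqref{main} is either zero or divisible by $p$ exactly once. Both are impossible for a solution with $P(b)\leq\theta k$.

For large $k$ the sum of all these exceptional probabilities is at most $\exp(-k^{\eta/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
Let $f_S(n/d)$ be a non-zero $\ell$-th power, where $d\geq1$ and $\gcd(n,d)=1$. Its numerator in lowest terms is $\prod_{i\in S}N_i$, so \eqref{main} has a solution with $b=1$. We apply Theorem \ref{random} with $\rho=1/2$ and $\theta=1/3$.
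\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Take $\eta$ from Theorem \ref{det} for $\delta=1/2$, and put $c_2=\eta/2$. A residue class modulo $q\leq k^{1-\eta}$ contains at most $(1+k^{-\eta})k/q$ elements of $I$. For large $k$ this is at most $(1+\eta)|S|/q$. So $S$ is $(1/2,\eta)$-balanced, and $M<k^{3/2}$. A prime $p>k$ dividing $N_i$ with $i\in S$ would give $M\geq p^\ell>k^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sylv}]
No term is zero, since otherwise $d=1$ and $M<k$. Suppose that there are at most $c_2k$ such primes. Each of them which exceeds $k$ divides only one term. After omitting these terms we have a solution of \eqref{main} with $P(b)\leq k$, contrary to Theorem \ref{dense}. The last statement follows from Chebyshev's estimate.
\end{proof}

\section{Conclusions and open problems}
\label{secend}

We have shown that the absence of power values, conjectured by Erd\H{o}s for a full progression of roots, holds for almost every set of roots of positive density. We have not solved \eqref{main} for every such set. There are two obstacles.

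First, a set of small density may be concentrated on indices at which $N_i$ has a very large $k$-smooth part. Then Lemma \ref{smooth} fails.

\vskip.1cm
\noindent
{\bf Problem 1.} Let $|S|\geq\delta k$. Is there a constant $A(\delta)$ such that, for large $k$, all solutions of \eqref{main} with $P(b)\leq k$ satisfy $M\leq k^{A(\delta)}$?

\vskip.2cm
Second, Lemma \ref{mimic} holds for every balanced set, but the triples of Section \ref{secthree} are so sparse that $o(k)$ well-chosen omissions destroy all of them.

\vskip.1cm
\noindent
{\bf Problem 2.} Does Theorem \ref{dense} remain true for $\ell>k^\gamma$?

\end{document}
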